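\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gr}{\operatorname{Gr}}
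\newcommand{\cl}{\operatorname{cl}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title[Cycles on intersections of two quadrics]{Linear subspaces and algebraic cycles on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^n$ be a smooth complete intersection of two quadrics over a field of characteristic different from~$2$, and let $2r+4\le n$. We show that every $r$-cycle of degree~$1$ on $X$ is rationally equivalent to a linear subspace, and that this subspace is unique up to $R$-equivalence on the Fano variety $F_r(X)$. In particular, $F_r(X)$ is universally $R$-trivial if and only if it is universally $\CH_0$-trivial. In the course of the proof we show that if $F_r(X)$ has a rational point, then it is stably birational to the $m$-th symmetric power of the associated quadric fibration for every $m>r$.
\end{abstract}

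\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^n$ be a smooth complete intersection of two quadrics over a field~$\KK$ of characteristic different from~$2$. For $n=4$ this is a del Pezzo surface of degree~$4$. Denote by $F_r(X)$ the variety of $r$-planes contained in~$X$. If $n\ge 2r+3$, it is smooth, projective and geometrically irreducible of dimension $(r+1)(n-2r-2)$, see~\cite[Lemmas A.3 and A.4]{CT}. Two $\KK$-points of a projective variety are \emph{$R$-equivalent} if one can pass from one to the other in finitely many steps, each joining two points in the image of $\PP^1(\KK)$ under a morphism. Since $R$-equivalent $r$-planes are rationally equivalent on~$X$, there is a map
\begin{equation}\label{eq:AJ}
F_r(X)(\KK)/R\longrightarrow \CH_r(X)_1,
\end{equation}
where $\CH_r(X)_d$ is the set of classes of $r$-cycles of degree~$d$.

The extreme case $n=2r+3$ is classical. Here $F_r(X)$ is a torsor under the Jacobian of a hyperelliptic curve, see~\cite{Reid} and~\cite{Wang}. For $n=5$ its identification with the scheme of cycle classes of degree~$1$ underlies the rationality criterion of~\cite{BW}. When $n\ge 2r+4$, the variety $F_r(X)$ is geometrically rational~\cite{JS}, and~\eqref{eq:AJ} is interesting only over non-closed fields. It has been studied mostly for surfaces. Zero-cycles on conic bundles were compared with points in~\cite{CTC}, and $R$-equivalence on conic bundles with four degenerate fibers was computed in~\cite{CTS87}. For del Pezzo surfaces of degree~$4$ in characteristic zero, injectivity of~\eqref{eq:AJ} follows from the rationality of universal torsors, recently proved by Yu.\,Tschinkel and Zh.\,Zhang~\cite{TZ}. For arbitrary $n$ and~$r$, the source of~\eqref{eq:AJ} is non-empty exactly when the following criterion of M.\,Amer holds.

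\begin{theorem}[{\cite{Amer}, see also \cite{Brumer} and \cite{Leep}}]\label{theorem:Amer}
Two quadratic forms $q_0$ and $q_\infty$ over $\KK$ vanish on a common vector subspace of dimension $s$ if and only if the form $q_0+tq_\infty$ vanishes on a subspace of dimension $s$ over~$\KK(t)$.
\end{theorem}

Our main result is an analog of the theorems of Abel and Jacobi in the whole range $n\ge 2r+4$, with $F_r(X)$ in the role of the Jacobian.

\begin{theorem}\label{theorem:main}
Let $X\subset\PP^n$ be a smooth complete intersection of two quadrics over a field $\KK$ of characteristic different from~$2$. Let $r\ge 0$ and $n\ge 2r+4$. Then the map~\eqref{eq:AJ} is bijective. In other words:
\begin{itemize}
\item[(i)] every $r$-cycle of degree $1$ on $X$ is rationally equivalent to an $r$-plane defined over~$\KK$;
\item[(ii)] two $r$-planes defined over $\KK$ are rationally equivalent on $X$ if and only if they are $R$-equivalent on~$F_r(X)$.
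\end{itemize}
\end{theorem}

Thus the set of $R$-equivalence classes on $F_r(X)$ acquires a group law and norm maps. This gives an analog of Springer's theorem for $R$-equivalence.

\begin{corollary}\label{corollary:group}
In the notation of Theorem~\ref{theorem:main}, suppose that $X$ contains an $r$-plane over~$\KK$. The following assertions hold.
\begin{itemize}
\item[(i)] The group $\CH_r(X)$ is generated by classes of $r$-planes. The set $F_r(X)(\KK)/R$ is a torsor under the group $\CH_r(X)_0$, which is killed by~$2$.
\item[(ii)] The map $F_r(X)(\KK)/R\to F_r(X)(\LL)/R$ is injective for every extension $\LL/\KK$ of odd degree.
\item[(iii)] If every quadratic form in $2(n-2r-1)$ variables over $\KK(t)$ is isotropic, then all $r$-planes on $X$ are $R$-equivalent. This applies if $n\ge 2r+6$ and $\KK$ is a $p$-adic field or a $C_2$-field.
\end{itemize}
\end{corollary}

A smooth projective variety $Z$ is \emph{universally $R$-trivial} if $Z(\LL)/R$ is a single class for every field extension $\LL/\KK$. It is \emph{universally $\CH_0$-trivial} if $\deg\colon\CH_0(Z_\LL)\to\ZZ$ is bijective for every~$\LL$. Stable rationality implies the first property, and the first implies the second. For our varieties the second implication can be reversed.

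\begin{corollary}\label{corollary:universal}
In the notation of Theorem~\ref{theorem:main}, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $F_r(X)$ is universally $R$-trivial;
\item[(b)] $F_r(X)$ is universally $\CH_0$-trivial;
\item[(c)] $\deg\colon\CH_r(X_\LL)\to\ZZ$ is bijective for every field extension $\LL/\KK$.
\end{itemize}
If they hold over an extension of $\KK$ of odd degree, then they hold over~$\KK$.
\end{corollary}

An $r$-plane on $X$ defines a quadric fibration $Y\to\PP^1$, called the hyperbolic reduction of the pencil of quadrics, see Construction~\ref{construction:reduction}. For a general point of a del Pezzo surface of degree~$4$ this is the conic bundle on the blow up. C.\,Shramov and A.\,Trepalin~\cite{ST} used that conic bundle to recover a minimal surface from its birational type. L.\,Ji and F.\,Suzuki~\cite[Theorem~1.3]{JS} proved that $F_r(X)$ is birational to $\Sym^{r+1}Y$, extending results of~\cite{Reid} and~\cite{CTSSD}. The first step towards Theorem~\ref{theorem:main} is that all higher symmetric powers have the same stable birational type, as they do for a curve of genus $r+1$ with a point.

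\begin{theorem}\label{theorem:symmetric}
In the notation of Theorem~\ref{theorem:main}, suppose that $X$ contains an $r$-plane over~$\KK$, and let $Y$ be the corresponding hyperbolic reduction. Then $\Sym^mY$ is stably birational to $F_r(X)$ for every $m\ge r+1$.
\end{theorem}

\begin{remark}
We do not prove that the conditions of Corollary~\ref{corollary:universal} imply stable or retract rationality, and we do not treat characteristic~$2$.
\end{remark}

Several ingredients of the proof are borrowed. Lowering the degree of an isotropic vector by reflections is the method of the Cassels--Pfister theorem and of Theorem~\ref{theorem:Amer}. The computation of zero-cycles through $R$-equivalence on symmetric powers follows an idea of D.\,Krashen~\cite{Krashen}. Symmetric powers of orthogonal Grassmannians were studied by J.\,Koll\'ar~\cite{Kollar}. To compose $R$-equivalence classes we use the birational category of B.\,Kahn and R.\,Sujatha~\cite{KS}. Theorem~\ref{theorem:main} is similar in spirit to the description of $R$-equivalence on spinor groups in~\cite{CM}.

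\medskip
The paper is organized as follows. Section~\ref{section:pencil} contains the facts about the pencil of quadrics that we need. In Section~\ref{section:subbundles} we show that the spaces of isotropic subbundles of the pencil are stably birational to~$F_r(X)$. In Section~\ref{section:symmetric} we relate the same spaces to symmetric powers of $Y$ and prove Theorem~\ref{theorem:symmetric}. In Section~\ref{section:cancellation} we prove the key cancellation property for addition of effective zero-cycles. In Section~\ref{section:zero-cycles} we use it to describe~$\CH_0(Y)$. In Section~\ref{section:Chow} we prove Theorem~\ref{theorem:main} and its corollaries.

From now on $X$, $n$ and $r$ are as in Theorem~\ref{theorem:main}. We put $s=r+1$ and $F=F_r(X)$, so that $n\ge 2s+2$. The field $\KK$ may be finite or imperfect, and $\bar{\KK}$ is its algebraic closure. A rational map is called \emph{stably birational} if it is dominant and the corresponding extension of function fields is purely transcendental.

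\section{Pencil of quadrics}\label{section:pencil}

Write $\PP^n=\PP(V)$, and let $X$ be given by quadratic forms $q_0$ and~$q_\infty$. We regard $q=q_0+tq_\infty$ as a form on $V\otimes\cO_{\PP^1}$ with values in~$\cO(1)$. Let $b$ be the symmetric bilinear form with $b(v,v)=q(v)$, and let $q_c$ and $b_c$ be the values of $q$ and $b$ at $c\in\PP^1$. Points of $F$ are viewed as $s$-dimensional subspaces $\Lambda\subset V$.

By~\cite[Proposition~2.1]{Reid}, the forms $q_0$ and $q_\infty$ are simultaneously diagonalizable over~$\bar{\KK}$, and the discriminant $\Delta\subset\PP^1$ consists of $n+1$ distinct geometric points. For $c\in\Delta$ the quadric $\{q_c=0\}$ is a cone whose vertex is a point outside~$X$.

\begin{lemma}\label{lemma:invariant}
Suppose that $\KK=\bar{\KK}$. The following assertions hold.
\begin{itemize}
\item[(i)] Let $c\notin\Delta$ and $c'\neq c$. A non-zero subspace $N\subset V$ with $\PP(N)\subset X$ is not invariant under the operator $b_c^{-1}b_{c'}$.
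\item[(ii)] Let $\Lambda\in F(\KK)$, and let $\Lambda_c^\perp$ be its orthogonal with respect to~$b_c$. If $c$ runs through an infinite subset of $\PP^1$, then the subspaces $\Lambda_c^\perp$ span~$V$.
\end{itemize}
\end{lemma}

\begin{proof}
An eigenvector of $b_c^{-1}b_{c'}$ is the vertex of a singular quadric of the pencil. This gives~(i).

For (ii), we may assume that the subset avoids $\Delta\cup\{\infty\}$. Suppose that a linear form $\ell\neq0$ vanishes on all the subspaces~$\Lambda_c^\perp$. Then $\lambda_c=b_c^{-1}\ell$ lies in~$\Lambda$. Let $N\subset\Lambda$ be the span of the vectors~$\lambda_c$. Fix one value $c_0$ and put $\theta=b_{c_0}^{-1}b_\infty$. Since $\lambda_c$ is a rational function of $c$, the vectors $\lambda_c$ with $c\neq c_0$ already span~$N$. The equality $\lambda_c+(c-c_0)\theta\lambda_c=\lambda_{c_0}$ shows that $\theta N\subset N$, contrary to~(i).
\end{proof}

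\begin{construction}[{see \cite[\S\S2.2 and 3.1]{JS}}]\label{construction:reduction}
Let $\Lambda\in F(\KK)$. Since $\PP(\Lambda)$ contains no vertices, the map $V\otimes\cO\to\Lambda^\vee\otimes\cO(1)$ given by $b$ is surjective. Let $\Lambda^\perp$ be its kernel. The form $q$ descends to the bundle $\Lambda^\perp/\Lambda$ of rank $n+1-2s\ge3$, and defines a quadric fibration
$$
\phi\colon Y_\Lambda\to\PP^1.
$$
A point of $Y_\Lambda$ is a pair $(c,[w])$, where $w\in\Lambda_c^\perp/\Lambda$ is a non-zero isotropic vector. The variety $Y_\Lambda$ is smooth, projective and geometrically irreducible of dimension $n-2s$. The fibers of $\phi$ are smooth outside~$\Delta$, and have corank~$1$ over~$\Delta$. By Witt's cancellation theorem, the generic fiber of $\phi$ does not depend on $\Lambda$ up to isomorphism.
\end{construction}

\section{Isotropic subbundles}\label{section:subbundles}

Let $S_d$ be the scheme of $q$-isotropic subbundles $W\subset V\otimes\cO_{\PP^1}$ of rank $s$ and degree~$-d$. Thus $S_0=F$. For a field $\LL\supset\KK$, the $\LL$-points of $\bigsqcup S_d$ are the $s$-dimensional isotropic subspaces of $V\otimes\LL(t)$. A subbundle $W$ is determined by its Pl\"ucker vector $p_W$, a nowhere vanishing section of $\bigwedge^sV\otimes\cO(d)$ defined up to a scalar.

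\begin{lemma}\label{lemma:smooth}
The scheme $S_d$ is smooth.
\end{lemma}

\begin{proof}
We may assume that $\KK=\bar{\KK}$. No fiber $W_c$ contains the vertex of $\{q_c=0\}$. Indeed, for a local section $w$ of $V\otimes\cO$ passing through the vertex, $q(w)$ has a simple zero at~$c$. Hence the map
\begin{equation}\label{eq:differential}
\mathcal{H}om(W,V/W)\to(\Sym^2W^\vee)(1),\qquad \varphi\mapsto\big(w\mapsto 2b(\varphi w,w)\big),
\end{equation}
is surjective. Denote its kernel by~$T$. For $u,v\in V$ put
\begin{equation}\label{eq:phi-uv}
\varphi_{u,v}(w)=b(u,w)v-b(v,w)u.
\end{equation}
This defines a map $\bigwedge^2V\otimes\cO(-1)\to T$. At the generic point of $\PP^1$ it is the surjection of the orthogonal Lie algebra onto the tangent space of the isotropic Grassmannian. Therefore $H^1(T)=0$.

The scheme of all subbundles of rank $s$ and degree $-d$ is smooth. Inside it, $S_d$ is the zero locus of a section of the vector bundle with fibers $H^0((\Sym^2W^\vee)(1))$. The differential of this section is the map induced by~\eqref{eq:differential} on global sections, and it is surjective because $H^1(T)=0$. So $S_d$ is smooth, with tangent space~$H^0(T)$.
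\end{proof}

\begin{lemma}\label{lemma:not-in-X}
Suppose that $\KK=\bar{\KK}$ and $d>0$. Every component of $S_d$ contains a subbundle $W$ such that $\PP(W_c)\not\subset X$ for general~$c$.
\end{lemma}

\begin{proof}
Suppose that this fails on some component, and take $W$ in it. Choose the coordinate $t$ so that $\infty\notin\Delta$. The form $q_\infty$ vanishes on all subbundles from our component, which is reduced. Hence $b_\infty(\varphi w,w)=0$ for all $\varphi\in H^0(T)$ and all $w\in W_c$.

The section~\eqref{eq:phi-uv} of $T$ has at most a simple pole at~$\infty$. This pole disappears in two cases: if $u\in W_\infty$, and if both $u$ and $v$ are $b_\infty$-orthogonal to~$W_\infty$. In both cases we get
\begin{equation}\label{eq:minor}
b_0(u,w)b_\infty(v,w)=b_0(v,w)b_\infty(u,w)
\end{equation}
for all $c$ and all $w\in W_c$.

If $w\neq0$, then $[w]$ is a smooth point of $X$, so the linear forms $b_0(\cdot,w)$ and $b_\infty(\cdot,w)$ are independent. In the first case $v$ is arbitrary, and~\eqref{eq:minor} gives $b_0(u,w)=b_\infty(u,w)=0$. Any point outside $\Delta$ could have been taken as~$\infty$. Thus the span $N$ of all the fibers of $W$ satisfies $\PP(N)\subset X$.

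In the second case, \eqref{eq:minor} says that $b_0(\cdot,w)$ and $b_\infty(\cdot,w)$ become dependent on the $b_\infty$-orthogonal of~$W_\infty$. So a non-trivial combination of $w$ and $\theta w$ lies in $W_\infty$, where $\theta=b_\infty^{-1}b_0$. If $w\notin W_\infty$, this implies $\theta w\in N$. Such vectors $w$ span $N$, because $W$ is not constant. Hence $\theta N\subset N$, which contradicts Lemma~\ref{lemma:invariant}(i).
\end{proof}

Let $[e]\in\PP(V)\setminus X$. Then $q(e)$ is a non-zero section of $\cO(1)$, and we denote its zero by~$c(e)$. The reflection
$$
\sigma_e(v)=v-\frac{2b(v,e)}{q(e)}\,e
$$
is an isometry of $V\otimes\cO$ away from~$c(e)$. In particular, it acts on isotropic subspaces of~$V\otimes\KK(t)$.

\begin{lemma}\label{lemma:reflection}
Let $W\in S_d$, and suppose that $c=c(e)\notin\Delta$. Put $W'=\sigma_eW$.
\begin{itemize}
\item[(i)] If $b_c(e,W_c)\neq0$, then $W'\in S_{d+1}$, one has $p_{W'}=q(e)\,\sigma_ep_W$, and $e\in W'_c$.
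\item[(ii)] If $e\in W_c$, then $W'\in S_{d-1}$, one has $p_{W'}=q(e)^{-1}\sigma_ep_W$, and $b_c(e,W'_c)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the behavior at $c$ has to be checked. We have
$$
\sigma_ep_W=p_W-\frac{2}{q(e)}\,e\wedge\iota(p_W),
$$
where $\iota$ is the contraction with $b(e,\cdot)$. In case~(i) the vector $e$ does not lie in~$W_c$. So the value of $e\wedge\iota(p_W)$ at $c$ is a non-zero Pl\"ucker vector of $\langle e\rangle+(W_c\cap e^\perp)$. This proves~(i).

In case~(ii), let $z$ be a local coordinate at $c$, and choose a local basis $w_1=e+ze'$, $w_2,\ldots,w_s$ of~$W$. The equation $q(w_1)=0$ gives $2b(w_1,e)\equiv q(e)\bmod z^2$. Therefore $w_1'=z^{-1}\sigma_ew_1$ is regular, and $b(w_1',e)=-z^{-1}b(w_1,e)$ does not vanish at~$c$. For $i\ge2$ the section $\sigma_ew_i$ is regular. Its value at $c$ is orthogonal to $e$ and congruent to $w_i(c)$ modulo~$e$. Hence $w_1',\sigma_ew_2,\ldots,\sigma_ew_s$ is a local basis of $W'$, which proves~(ii).
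\end{proof}

\begin{proposition}\label{proposition:descent}
For every $d\ge0$ the variety $S_d$ is geometrically irreducible, and the map
$$
S_d\times\PP(V)\dashrightarrow S_{d+1},\qquad (W,[e])\mapsto\sigma_eW,
$$
is stably birational.
\end{proposition}

\begin{proof}
Let $I$ be the scheme of triples $(W',c,[e])$ with $W'\in S_{d+1}$ and $e\in W'_c$. It is the projectivization of a vector bundle on $S_{d+1}\times\PP^1$. The open subset $I^\circ$ where $c\notin\Delta$ and $[e]\notin X$ is dense by Lemma~\ref{lemma:not-in-X}, and on it $c=c(e)$. The formulas of Lemma~\ref{lemma:reflection} give mutually inverse morphisms between $I^\circ$ and the open subset of $S_d\times\PP(V)$ where the assumptions of Lemma~\ref{lemma:reflection}(i) hold. The latter subset is non-empty if $S_d$ is, since a smooth quadric spans its ambient space. Both assertions follow by induction, starting from $S_0=F$.
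\end{proof}

\begin{corollary}\label{corollary:descent}
The map
$$
F\times\PP(V)^d\dashrightarrow S_d,\qquad(\Lambda,[e_1],\ldots,[e_d])\mapsto\gamma\Lambda,\quad\text{where }\gamma=\sigma_{e_d}\cdots\sigma_{e_1},
$$
is stably birational. At a general point one has $p_{\gamma\Lambda}=q(e_1)\cdots q(e_d)\,\gamma p_\Lambda$.
\end{corollary}

\section{Symmetric powers}\label{section:symmetric}

Until the end of Section~\ref{section:zero-cycles} we assume that $F(\KK)\neq\varnothing$. We fix $\Lambda\in F(\KK)$ and put $Y=Y_\Lambda$.

\begin{definition}
An effective divisor on $\PP^1$ is \emph{simple} if it is geometrically reduced and disjoint from $\Delta\cup\{\infty\}$. We denote by $\Sigma_m\subset\Sym^mY$ the open subset of cycles whose image in $\PP^1$ is simple.
\end{definition}

The variety $\Sigma_m$ is smooth and geometrically irreducible. The form $b$ induces an $\cO(s)$-valued form on $\bigwedge^sV$, which we also denote by~$b$. For $W\in S_d$, the section $b(p_\Lambda,p_W)$ of $\cO(d+s)$ is the determinant of the map $W\to\Lambda^\vee\otimes\cO(1)$. If this section is non-zero, let $D(\Lambda,W)$ be its divisor. Let $S_d^\Lambda\subset S_d$ be the open subset where $D(\Lambda,W)$ is defined and simple.

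\begin{proposition}\label{proposition:fractions}
The subset $S_d^\Lambda$ is non-empty. There is a stably birational morphism
$$
\delta\colon S_d^\Lambda\to\Sigma_{d+s}
$$
such that $\delta(W)$ is the sum of the points $(c,[w])$, where $c\in D(\Lambda,W)$ and $w$ spans $W_c\cap\Lambda_c^\perp$.
\end{proposition}

\begin{proof}
Put $m=d+s$. We describe the points of $S_d^\Lambda$ over a separably closed extension of~$\KK$. The description is canonical, and thus compatible with Galois descent.

Let $D(\Lambda,W)=t_1+\ldots+t_m$. The inverse of the map $W\to\Lambda^\vee\otimes\cO(1)$ is a rational function $\Phi$ of $t$ with values in $\operatorname{Hom}(\Lambda^\vee,V)=\Lambda\otimes V$. It vanishes at infinity and has simple poles with residues of rank~$1$ at the points~$t_i$. Hence
\begin{equation}\label{eq:Phi}
\Phi=\sum_{i=1}^m\frac{\kappa_i\otimes w_i}{t-t_i},\qquad 0\neq\kappa_i\in\Lambda,\quad 0\neq w_i\in V.
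\end{equation}
If $b$ is applied to the second tensor factor, then $b(\lambda,\Phi)=\lambda$ for all $\lambda\in\Lambda$, and $b(\Phi,\Phi)=0$ in $\Lambda\otimes\Lambda$.

Conversely, take a function~\eqref{eq:Phi} with these two properties, where $\sum t_i$ is simple. Its image defines an isotropic subbundle $W$ of rank~$s$. The image of $W$ in $\Lambda^\vee\otimes\cO(1)$ consists of the sections on which $\Phi$ is regular. This subsheaf has colength~$1$ at each $t_i$ and colength~$0$ elsewhere, so $W\in S_d^\Lambda$.

Let us write out the two properties. The first one is equivalent to the conditions $w_i\in\Lambda_{t_i}^\perp$ together with
\begin{equation}\label{eq:left-inverse}
\sum_{i=1}^m b_\infty(\lambda,w_i)\,\kappa_i=\lambda\quad\text{for all }\lambda\in\Lambda.
\end{equation}
The function $b(\Phi,\Phi)$ vanishes at infinity, so it is zero if and only if it has no poles. It has no double poles if and only if $q_{t_i}(w_i)=0$ for all~$i$. In that case its residue at $t_i$ is $\kappa_i\otimes\rho_i+\rho_i\otimes\kappa_i$, where
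$$
\rho_i=\frac12q_\infty(w_i)\,\kappa_i+\sum_{j\neq i}\frac{b_{t_i}(w_i,w_j)}{t_i-t_j}\,\kappa_j\in\Lambda.
$$
So the remaining conditions are $\rho_1=\ldots=\rho_m=0$.

Replace each $w_j$ by $w_j+\lambda_j$ with $\lambda_j\in\Lambda$. This does not affect any of the conditions except $\rho_i=0$. Since $b_{t_i}(w_i,\lambda_j)=0$ and $b_{t_i}(\lambda_i,w_j)=(t_i-t_j)b_\infty(\lambda_i,w_j)$, the vector $\rho_i$ is replaced by
$$
\rho_i+\sum_{j=1}^m b_\infty(\lambda_i,w_j)\,\kappa_j=\rho_i+\lambda_i.
$$
Therefore the conditions $\rho_i=0$ select a unique lift to $V$ of each class $w_i\bmod\Lambda$. The lift of the zero class is zero, so in~\eqref{eq:Phi} we have $w_i\notin\Lambda$. Thus $\delta(W)=\sum(t_i,[w_i])$ is a point of~$\Sigma_m$. Moreover, the fiber of $\delta$ over a given cycle is the set of solutions $(\kappa_i)$ of the linear system~\eqref{eq:left-inverse} with all $\kappa_i\neq0$.

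The linear forms $b_\infty(\cdot,w)$ on $\Lambda$, where $(c,[w])\in Y$, span~$\Lambda^\vee$. Otherwise, for some non-zero $\lambda\in\Lambda$ the form $b_\infty(\lambda,\cdot)$ would vanish on $\Lambda_c^\perp$ for all $c\notin\Delta$. It would then be zero by Lemma~\ref{lemma:invariant}(ii), and $[\lambda]\in X$ would be a vertex. Since $Y$ is geometrically irreducible, for a general cycle any $s$ of the forms $b_\infty(\cdot,w_i)$ are a basis of~$\Lambda^\vee$. So the solutions of~\eqref{eq:left-inverse} form an affine space of dimension $ds$, on which no $\kappa_i$ vanishes identically. By Galois descent, the generic fiber of $\delta$ is a dense open subset of an affine space over~$\KK(\Sigma_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:symmetric}]
Apply Corollary~\ref{corollary:descent} and Proposition~\ref{proposition:fractions} with $d=m-s$.
\end{proof}

We will also need the following consequence.

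\begin{corollary}\label{corollary:span}
Let $c\notin\Delta$ and $0\neq e\in V$ be defined over an algebraically closed extension of~$\KK$. Then $b_c(e,W_c)\neq0$ for general $W\in S_d$.
\end{corollary}

\begin{proof}
By Proposition~\ref{proposition:fractions} with $d=0$, the span of all subspaces parameterized by $F$ contains $\Lambda$ and a lift of $w$ for a general point $(c',[w])\in Y$. So it equals $V$ by Lemma~\ref{lemma:invariant}(ii). This settles the case $d=0$. For $d>0$ take $W=\gamma\Lambda'$ as in Corollary~\ref{corollary:descent}. A general $\gamma$ is regular at $c$, and we apply the case $d=0$ to the vector~$\gamma(c)^{-1}e$.
\end{proof}

\section{Cancellation}\label{section:cancellation}

Let $\cB$ be the category obtained from the category of smooth geometrically irreducible $\KK$-varieties by inverting birational morphisms. A rational map defines a morphism in~$\cB$, compatibly with composition whenever the composite rational map is defined. A product of birational morphisms is birational, so the product of varieties remains a categorical product in~$\cB$.

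\begin{theorem}[{\cite[Theorems 1 and 3]{KS}}]\label{theorem:KS}
The following assertions hold.
\begin{itemize}
\item[(i)] A stably birational map is an isomorphism in~$\cB$.
\item[(ii)] If $Z$ is smooth and projective, then $\cB(U,Z)=Z(\KK(U))/R$.
\end{itemize}
\end{theorem}

In~\cite{KS} varieties need not be geometrically irreducible. This does not change the sets $\cB(U,Z)$, since a smooth variety that receives a morphism from a smooth geometrically irreducible one is itself geometrically irreducible.

\begin{lemma}\label{lemma:divisor}
The class in $\cB$ of a rational map $U\dashrightarrow\Sigma_m$ depends only on the corresponding simple divisor $D$ on $\PP^1_{\KK(U)}$.
\end{lemma}

\begin{proof}
The morphism $\Sigma_m\to\Sym^m\PP^1$ is smooth, and its geometric fibers are products of smooth quadrics of positive dimension. Hence the fiber square of $\Sigma_m$ over $\Sym^m\PP^1$ is an object of~$\cB$. The generic fiber of either projection to $\Sigma_m$ is a Weil restriction of a quadric with a rational point, and so it is rational. Thus both projections are isomorphisms in~$\cB$. They have a common section, the diagonal, and therefore they are equal.
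\end{proof}

We denote this class by $\langle D\rangle\in\cB(U,\Sigma_m)$.

The proof of cancellation uses a product of $s$ reflections which are permuted by the Galois group. We first check that such a product behaves like a product of reflections defined over the ground field.

\begin{construction}\label{construction:tau}
Let $N\subset V$ be a subspace of dimension $s$ such that the divisor of $\det(b|_N)$ is a simple divisor $c_1+\ldots+c_s$. Let $e_i$ span the kernel of $b_{c_i}|_N$. These are eigenvectors, with distinct eigenvalues, of a self-adjoint operator on $(N,b_\infty)$. So they form a basis of $N$ orthogonal for the whole pencil, and $c(e_i)=c_i$. The isometry $\sigma_N=\sigma_{e_1}\cdots\sigma_{e_s}$ acts by $-1$ on $N$ and by $1$ on its orthogonal complement, so it depends only on~$N$.

Let $\Omega\subset S_d\times\Gr(s,V)$ be the open subset of pairs $(W,N)$ such that $N$ is as above and $b_{c_i}(e_i,W_{c_i})\neq0$ for all~$i$. For $j\neq i$ the reflection $\sigma_{e_j}$ is regular at $c_i$ and fixes~$e_i$. Hence Lemma~\ref{lemma:reflection}(i) can be applied $s$ times. We obtain a morphism
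$$
\tau\colon\Omega\to S_{d+s},\qquad\tau(W,N)=\sigma_NW,\qquad p_{\sigma_NW}=\det(b|_N)\,\sigma_Np_W.
$$
\end{construction}

\begin{lemma}\label{lemma:tau}
The subset $\Omega$ is non-empty. Both $\tau$ and the projection $\pi\colon\Omega\to S_d$ are isomorphisms in~$\cB$.
\end{lemma}

\begin{proof}
Let $E$ be the variety of tuples $([e_1],\ldots,[e_s])$ of points of $\PP(V)\setminus X$ such that the $e_i$ are pairwise orthogonal for $b_0$ and $b_\infty$, the $2s$ linear forms $b_0(e_i,\cdot)$ and $b_\infty(e_i,\cdot)$ are independent, and $\sum c(e_i)$ is simple. It is non-empty: diagonalize the pencil over $\bar{\KK}$, and take general vectors $e_i$ supported on $s$ disjoint pairs of coordinates. Choosing the vectors one after another, we obtain $E$ by repeatedly taking an open subset of a projectivized vector bundle. So $E$ is rational.

By Corollary~\ref{corollary:span}, taking the span of the $e_i$ gives a rational map $j\colon S_d\times E\dashrightarrow\Omega$. In particular, $\Omega\neq\varnothing$. The projections of $\Omega$ and $S_d\times E$ to $S_d$ are stably birational, so $\pi$ and $j$ are isomorphisms in~$\cB$.

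The map $\tau j$ is the composite
$$
S_d\times E\dashrightarrow S_{d+1}\times E\dashrightarrow\ldots\dashrightarrow S_{d+s}\times E\to S_{d+s},
$$
where the $i$-th arrow applies $\sigma_{e_i}$ to the first factor. This arrow followed by the projection to $S_{d+i}$ is the composite
$$
S_{d+i-1}\times E\to S_{d+i-1}\times\PP(V)\dashrightarrow S_{d+i},
$$
which is defined by Corollary~\ref{corollary:span}. Its first map is an isomorphism in $\cB$ because it commutes with the projections to~$S_{d+i-1}$. Its second map is an isomorphism by Proposition~\ref{proposition:descent}. Hence $\tau j$, and with it $\tau$, is an isomorphism.
\end{proof}

\begin{proposition}\label{proposition:cancellation}
For every $l\ge s$ the rational map
$$
\Sigma_s\times\Sigma_l\dashrightarrow\Sigma_{s+l}\times\Sigma_l,\qquad(y,z)\mapsto(y+z,z),
$$
is an isomorphism in~$\cB$.
\end{proposition}

\begin{proof}
Put $d=l-s$, $\cP=F\times F\times\PP(V)^d$ and $\LL=\KK(\cP)$. The generic point of $\cP$ gives two subspaces $\Lambda_1,\Lambda_2\in F(\LL)$ and a product $\gamma$ of $d$ reflections. Put
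$$
W=\gamma\Lambda_2\in S_d(\LL),\qquad D=D(\Lambda_1,W),\qquad D_0=D(\Lambda,\Lambda_1).
$$
We regard $\LL$-points of varieties as morphisms from $\cP$ in~$\cB$.

Apply Corollary~\ref{corollary:descent} and Proposition~\ref{proposition:fractions} over $\KK(F)$, with $\Lambda_1$ in place of~$\Lambda$. Since $Y_{\Lambda_1}$ is birational to $Y_{\KK(F)}$ over $\PP^1$, the morphism
$$
(\Lambda_1,\langle D\rangle)\colon\cP\to F\times\Sigma_l
$$
is represented by a stably birational map. Hence the same holds for
\begin{equation}\label{eq:first-iso}
(\langle D_0\rangle,\langle D\rangle)\colon\cP\to\Sigma_s\times\Sigma_l.
\end{equation}
In particular, the divisor $D_0+D$ is simple.

Since $\gamma$ is an isometry, the formula for Pl\"ucker vectors in Corollary~\ref{corollary:descent} gives
$$
D=D(\Lambda_1,\gamma\Lambda_2)=D(\Lambda_2,\gamma^{-1}\Lambda_1).
$$
Here $\gamma^{-1}$ is again a generic product of $d$ reflections. Exchanging the roles of $\Lambda_1$ and $\Lambda_2$, we see that $(\Lambda_2,\langle D\rangle)$ is an isomorphism in~$\cB$ as well. By Corollary~\ref{corollary:descent}, the morphism $W$ is the composite of $\Lambda_2$ with an isomorphism $F\to S_d$ in~$\cB$. Thus we have an isomorphism
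\begin{equation}\label{eq:second-iso}
(W,\langle D\rangle)\colon\cP\to S_d\times\Sigma_l.
\end{equation}

Next we construct an isometry exchanging $\Lambda$ and~$\Lambda_1$. Over a separable closure of $\LL$ write $D_0=c_1+\ldots+c_s$. As $D_0$ is simple, there are bases $\lambda_i$ of $\Lambda$ and $\lambda_i'$ of $\Lambda_1$ such that
$$
b(\lambda_i,\lambda_i')=t-c_i,\qquad b(\lambda_i,\lambda_j')=0\quad\text{for }i\neq j.
$$
Put $e_i=\lambda_i-a_i\lambda_i'$ with scalars $a_i\neq0$. These vectors are pairwise orthogonal, $c(e_i)=c_i$, and $\sigma_{e_i}\lambda_i=a_i\lambda_i'$. Since $c_i\notin D$, we have $b_{c_i}(\lambda_i',W_{c_i})\neq0$. So $b_{c_i}(e_i,W_{c_i})\neq0$ for general~$a_i$. The Galois equivariant choices of lines $\langle e_i\rangle\subset\langle\lambda_i,\lambda_i'\rangle$ are the $\LL$-points of a Weil restriction of~$\PP^1$, and these are dense because $\LL$ is infinite. Thus we can arrange that $N=\langle e_1,\ldots,e_s\rangle$ is defined over $\LL$ and $(W,N)\in\Omega(\LL)$.

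The vector $\sigma_Np_\Lambda$ is a constant multiple of~$p_{\Lambda_1}$. Therefore, up to a constant factor,
$$
b(p_\Lambda,p_{\sigma_NW})=\det(b|_N)\,b(\sigma_Np_\Lambda,p_W)=\det(b|_N)\,b(p_{\Lambda_1},p_W).
$$
This means that $D(\Lambda,\sigma_NW)=D_0+D$, so $\delta$ is defined at~$\sigma_NW$. By Lemmas~\ref{lemma:divisor} and~\ref{lemma:tau}, in $\cB$ we have
$$
\langle D_0+D\rangle=\delta\circ\tau\circ(W,N)=(\delta\circ\tau\circ\pi^{-1})\circ W,
$$
and $\delta\circ\tau\circ\pi^{-1}\colon S_d\to\Sigma_{s+l}$ is an isomorphism. Together with~\eqref{eq:second-iso}, this shows that $(\langle D_0+D\rangle,\langle D\rangle)$ is an isomorphism. But the latter is the composite of the isomorphism~\eqref{eq:first-iso} with the map from the statement.
\end{proof}

For an object $U$ of $\cB$, addition of cycles makes $\bigsqcup_{m\ge0}\cB(U,\Sigma_m)$ a commutative monoid. Let $A(U)$ be its group completion, and let $A(U)_m$ be the set of elements of degree~$m$. We write $A(\KK)$ for $A(\Spec\KK)$.

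\begin{corollary}\label{corollary:completion}
The isomorphism $\delta\colon F\to\Sigma_s$ in $\cB$ induces a bijection $F(\KK)/R\to A(\KK)_s$.
\end{corollary}

\begin{proof}
Put $M_m=\cB(\Spec\KK,\Sigma_m)$. By Theorem~\ref{theorem:KS} we have $F(\KK)/R=M_s$, and in particular $M_s\neq\varnothing$. By Proposition~\ref{proposition:cancellation}, adding an element $z\in M_l$ with $l\ge s$ is a bijection $M_s\to M_{s+l}$. Two elements of $M_s$ with the same image in $A(\KK)$ become equal after adding some~$z$, and every element of $A(\KK)_s$ has the form $y-z$ with $z\in M_l$ and $y\in M_{s+l}$. In both situations we may enlarge $z$ so that its degree is at least~$s$. The assertion follows.
\end{proof}

\section{Zero-cycles}\label{section:zero-cycles}

In this section we identify $A(\KK)_s$ with $\CH_0(Y)_s$. Some care is needed because $\KK$ may be imperfect.

The assignment $U\mapsto\CH_0(Y_{\KK(U)})$ is a contravariant functor on smooth varieties. Namely, given $f\colon U'\to U$, lift a class to $\CH^{\dim Y}(U\times Y)$, pull it back, and restrict it to the generic fiber. The result does not depend on the lift. Indeed, it is obtained from the original class by successive specializations along a regular system of parameters at the image of the generic point of $U'$, followed by an extension of scalars; see~\cite[\S20.3]{Fulton}. This functor inverts birational morphisms, so it is defined on~$\cB$. Pulling back the tautological cycles on the varieties $\Sigma_m$, we get a homomorphism
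$$
\cl\colon A(\KK)\to\CH_0(Y).
$$
We are going to construct its inverse in degree~$s$.

\begin{construction}\label{construction:class}
Let $H_{m,N}$ be the open subscheme of the Hilbert scheme of $Y\times\Aff^N$ that parameterizes local complete intersection (l.c.i.) subschemes of length~$m$. Such subschemes are unobstructed and smoothable, so $H_{m,N}$ is smooth and geometrically irreducible. Projection to $Y$ gives rational maps $H_{m,N}\dashrightarrow\Sigma_m$ compatible with linear embeddings $\Aff^N\subset\Aff^{N'}$.

Let $U$ be an object of $\cB$ with function field~$\LL$. Let $Z$ be a finite l.c.i.\ scheme of length $m$ over $\LL$, with a morphism to~$Y_\LL$. An embedding $Z\subset\Aff^N_\LL$ gives a rational map $U\dashrightarrow H_{m,N}$. Composing in $\cB$, we get an element
$$
[Z]\in\cB(U,\Sigma_m).
$$
The sections $0$ and $1$ of $U\times\Aff^1\to U$ coincide in $\cB$ by Theorem~\ref{theorem:KS}(i). Two embeddings $i$ and $i'$ of $Z$ are connected through the families $(i,ui')$ and $(ui,i')$, where $u\in\Aff^1$. Hence $[Z]$ does not depend on the embedding. For the same reason, $[Z_0]=[Z_1]$ for the fibers of a finite flat family of l.c.i.\ schemes over $\Aff^1_\LL$ mapping to~$Y_\LL$. Finally, $[Z\sqcup Z']=[Z]+[Z']$, because the union of disjoint subschemes is a morphism on an open subset of $H_{m,N}\times H_{m',N}$ that lies over the addition of cycles.
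\end{construction}

Let $\alpha_U$ be the homomorphism from the group of zero-cycles on $Y_\LL$ to $A(U)$ which sends a closed point $y$ to $[\Spec\LL(y)]$.

\begin{lemma}\label{lemma:curves}
Let $g\colon C\to Y_\LL$ be a morphism from a regular integral projective curve over~$\LL$. For an effective divisor $D$ on $C$ one has $[D]=\alpha_U(g_*D)$ in $A(U)$, and this element depends only on the linear equivalence class of~$D$. In particular, $\alpha_U$ factors through $\CH_0(Y_\LL)$.
\end{lemma}

\begin{proof}
Effective divisors on $C$ are l.c.i.\ schemes, and two distinct linearly equivalent ones are members of a pencil. So $[D]$ depends only on the class of~$D$.

Let $D$ and $D'$ be effective divisors. Choose an effective divisor $B$ of large degree disjoint from $D+D'$. Then $D+B$ is linearly equivalent to an effective divisor $D_1$ disjoint from~$D'$. We have
$$
[D+D']+[B]=[D+D'+B]=[D_1]+[D']=[D]+[B]+[D'].
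$$
Hence $[D+D']=[D]+[D']$ in~$A(U)$.

It remains to check that $[\Spec\EE']=[\EE':\EE]\,[\Spec\EE]$ for finite extensions $\EE'\supset\EE\supset\LL$ and a morphism $\Spec\EE\to Y_\LL$. We may assume that $\EE'$ is generated over $\EE$ by one element. Then $\Spec\EE'$ is a divisor on $\PP^1_\EE$ linearly equivalent to $[\EE':\EE]$ times an $\EE$-point. Now apply what we have already proved to $\PP^1_\EE\to\Spec\EE\to Y_\LL$.
\end{proof}

\begin{lemma}\label{lemma:specialization}
Let $U'\subset U$ be a smooth geometrically irreducible divisor. The restriction $A(U)\to A(U')$ maps the image of $\alpha_U$ into the image of~$\alpha_{U'}$.
\end{lemma}

\begin{proof}
Let $y$ be a closed point of $Y_{\KK(U)}$, and let $\cO$ be the local ring of $U$ at the generic point of~$U'$. The normalization $\cO'$ of $\cO$ in the residue field of $y$ is regular, and is finite and flat over~$\cO$. Since $Y$ is proper, $y$ extends to a morphism $\Spec\cO'\to Y$. Let $Z$ be the closed fiber of $\Spec\cO'\to\Spec\cO$. It is an l.c.i.\ scheme. So an embedding $\Spec\cO'\subset\Aff^N_\cO$ gives a rational map $U\dashrightarrow H_{m,N}$ defined at the generic point of~$U'$. Thus $\alpha_U(y)$ restricts to~$[Z]$.

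The local rings of $Z$ have embedding dimension at most~$1$. So the ideal of a connected component of $Z$ in $\Aff^N_{\KK(U')}$ contains $N-1$ members of a regular system of parameters. Hence this component lies on a curve that is regular along it. After taking the projective closure and normalizing, it becomes a divisor on a regular projective curve. The same argument applies to the embedding of $Z$ into $(Y\times\Aff^N)_{\KK(U')}$, and then this curve comes with a morphism to $Y_{\KK(U')}$ extending the given one. By Lemma~\ref{lemma:curves}, the class $[Z]$ lies in the image of~$\alpha_{U'}$.
\end{proof}

Let $\xi\in\CH_0(Y_{\KK(F)})$ be the class of $\delta(\Lambda')$ for the generic point $\Lambda'$ of~$F$. For $\Lambda'\in F(\KK)$, denote by $\xi(\Lambda')\in\CH_0(Y)_s$ the pull-back of~$\xi$.

\begin{proposition}\label{proposition:zero-cycles}
The map $\Lambda'\mapsto\xi(\Lambda')$ is a bijection $F(\KK)/R\to\CH_0(Y)_s$.
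\end{proposition}

\begin{proof}
This map is the composite of the bijection from Corollary~\ref{corollary:completion} with~$\cl$. By Lemma~\ref{lemma:curves} we have a degree preserving homomorphism $\alpha\colon\CH_0(Y)\to A(\KK)$. The universal subscheme over $H_{m,N}$ is flat, so $\cl[Z]$ is the push-forward to $Y$ of the cycle of~$Z$. Hence $\cl\circ\alpha$ is the identity, and it suffices to show that the image of $\alpha$ contains~$A(\KK)_s$.

Every element of $A(\KK)_s$ is the restriction of $\delta\in A(F)$ to some point $\Lambda'\in F(\KK)$. Local coordinates at $\Lambda'$ give a chain $U_0\supset U_1\supset\ldots\supset\{\Lambda'\}$ of smooth irreducible varieties, where $U_0$ is open in $F$ and each term is a divisor in the previous one. They contain a $\KK$-point, so they are geometrically irreducible. The element $\delta$ lies in the image of $\alpha_{U_0}$, because it is given by a zero-cycle over~$\KK(F)$. It remains to apply Lemma~\ref{lemma:specialization} along the chain.
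\end{proof}

\section{Chow groups}\label{section:Chow}

Let $\cQ=\{q=0\}\subset\PP^1\times\PP^n$ be the total space of the pencil. It is the blow up of $\PP^n$ along $X$, with exceptional divisor $\PP^1\times X$. By the blow up formula~\cite[Proposition~6.7]{Fulton}, the homomorphism
$$
j\colon\CH_r(X)\to\CH_s(\cQ),\qquad\zeta\mapsto\PP^1\times\zeta,
$$
is injective.

Suppose that $\Lambda\in F(\KK)$ and $Y=Y_\Lambda$. A point $(c,[w])\in Y$ defines an $s$-plane $\PP(\Lambda+\langle w\rangle)$ in the fiber~$\cQ_c$. Let $\Pi$ be the total space of this family, with projections $g\colon\Pi\to Y$ and $h\colon\Pi\to\cQ$. Put
$$
\beta=h_*g^*\colon\CH_0(Y)\to\CH_s(\cQ),\qquad\psi=g_*h^*\colon\CH_s(\cQ)\to\CH_0(Y).
$$
The next lemma is a relative form of the usual cellular decomposition of an isotropic quadric.

\begin{lemma}\label{lemma:cells}
The following assertions hold.
\begin{itemize}
\item[(i)] The group $\CH_s(\cQ)$ is generated by $j[\PP(\Lambda)]$ and the image of~$\beta$.
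\item[(ii)] The map $\psi\circ\beta$ is the identity.
\item[(iii)] One has $\psi j[\PP(\Lambda')]=\xi(\Lambda')$ for every $\Lambda'\in F(\KK)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\cQ'=\cQ\cap\PP(\Lambda^\perp)$ and $\cQ''=\PP^1\times\PP(\Lambda)$. Locally on $\PP^1$ the form $q$ can be written as $x_1y_1+\ldots+x_sy_s+q'(z)$, where $\Lambda=\{y=z=0\}$. We see that $\cQ\setminus\cQ'$ is an affine bundle of rank $n-s>s$ over $\PP^1\times\PP(\Lambda^\vee)$, and $\cQ'\setminus\cQ''$ is an affine bundle of rank $s$ over~$Y$. Assertion~(i) follows from~\cite[Propositions~1.8 and~1.9]{Fulton}.

The morphism $h$ maps $\Pi$ onto $\cQ'$, and is an isomorphism over $\cQ'\setminus\cQ''$. The variety $\cQ'$ is cut out in $\cQ$ by $s$ sections of $\cO(1,1)$. The group $\CH_0(Y)$ is generated by closed points of smooth fibers of~$\phi$. Extending scalars and pushing forward, we reduce~(ii) to the case of a $\KK$-point $y$ in a smooth fiber~$Y_c$. The class $\psi\beta(y)$ is represented by a zero-cycle on~$Y_c$. Its degree is the intersection number of $\cQ'$ with an $s$-plane in $\cQ_c$, which is~$1$. The quadric $Y_c$ has positive dimension and a $\KK$-point, so $\CH_0(Y_c)=\ZZ y$. This proves~(ii).

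If $D(\Lambda,\Lambda')$ is simple, then $\PP^1\times\PP(\Lambda')$ meets $\cQ'$ transversally at the $s$ points $(t_i,[w_i])$ from the proof of Proposition~\ref{proposition:fractions}, and these lie outside~$\cQ''$. So $\psi j[\PP(\Lambda')]$ is the class of~$\delta(\Lambda')$. Thus, applying the correspondence $\psi j$ to the universal $r$-plane, we get a class on $F\times Y$ that lifts~$\xi$. Restricting it to a $\KK$-point of $F$ gives~(iii).
\end{proof}

Now we prove the main result.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\CH_r(X)_1$ is empty, there is nothing to prove. Otherwise the smooth quadric $\{q=0\}$ over $\KK(t)$ carries an $r$-cycle of degree~$1$. Its Witt index is then greater than $r$, see~\cite[Corollary~72.6]{EKM}. By Theorem~\ref{theorem:Amer} there exists $\Lambda\in F(\KK)$, so the previous constructions apply.

Let $\zeta\in\CH_r(X)_0$. By Lemma~\ref{lemma:cells}(i) we can write
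$$
j\zeta=a\,j[\PP(\Lambda)]+\beta(z),\qquad a\in\ZZ,\quad z\in\CH_0(Y).
$$
Intersecting with a fiber of $\cQ\to\PP^1$ and $r$ hyperplanes of $\PP^n$, we get $a=0$. Intersecting with $s$ hyperplanes, we get $\deg z=0$. By Lemma~\ref{lemma:cells}(ii) we have $\psi j\zeta=z$. If $z=0$, then $j\zeta=0$, and so $\zeta=0$. Hence $\psi j$ embeds $\CH_r(X)_0$ into $\CH_0(Y)_0$. In the sequence
$$
F(\KK)/R\longrightarrow\CH_r(X)_1\stackrel{\psi j}{\longrightarrow}\CH_0(Y)_s
$$
the second map is therefore injective. The composite is bijective by Lemma~\ref{lemma:cells}(iii) and Proposition~\ref{proposition:zero-cycles}. So both maps are bijective.
\end{proof}

The proof also shows that $\CH_r(X)_0\cong\CH_0(Y)_0$. For the corollaries we need a standard fact about the latter group, cf.~\cite{CTS93}.

\begin{lemma}\label{lemma:norms}
The group $\CH_0(Y)_0$ is killed by~$2$. It vanishes if every quadratic form in $2(n-2r-1)$ variables over $\KK(t)$ is isotropic.
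\end{lemma}

\begin{proof}
Let $q'$ be the form in $n-2r-1$ variables over $\KK(t)$ that defines the generic fiber of~$\phi$. If $q'$ is isotropic, then $Y$ is rational and $\CH_0(Y)_0=0$. So assume that $q'$ is anisotropic.

Let $z$ be a zero-cycle of degree~$0$, and write $\phi_*z=\operatorname{div}f$. We claim that $z$ is rationally trivial if $f=q'(u)/q'(v)$ for some vectors $u$ and~$v$. The restriction of $q'$ to a plane containing $u$ and $v$ is proportional to the norm form of a quadratic extension $\EE/\KK(t)$. So $f$ is the norm of some $\tilde f\in\EE$. Since $q'$ is isotropic over $\EE$, the regular projective curve with function field $\EE$ maps to $Y$ over~$\PP^1$. Subtracting from $z$ the push-forward of $\operatorname{div}\tilde f$, we get a sum of cycles of degree~$0$ on closed fibers of~$\phi$. Such cycles are rationally trivial. This is clear for a cone with a rational vertex, and for a smooth quadric it is proved in~\cite[\S71]{EKM}. The claim follows.

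The function $f^2$ always has the required form, so $2z$ is rationally trivial. The function $f$ has this form if $q'\perp(-fq')$ is isotropic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:group}]
Assertion~(i) follows from Theorem~\ref{theorem:main} and Lemma~\ref{lemma:norms}. The kernel of $\CH_r(X)_0\to\CH_r(X_\LL)_0$ is killed both by $2$ and by $[\LL:\KK]$, which gives~(ii). The first part of~(iii) again follows from Theorem~\ref{theorem:main} and Lemma~\ref{lemma:norms}. Finally, every quadratic form in at least $9$ variables over $\KK(t)$ is isotropic if $\KK$ is $p$-adic~\cite{Leep-u}, and also if $\KK$ is a $C_2$-field, since $\KK(t)$ is then a $C_3$-field.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:universal}]
Conditions~(a) and~(c) are equivalent by Theorem~\ref{theorem:main} applied over every~$\LL$. If~(a) holds, then $F$ has a $\KK$-point, and every closed point of $F_\LL$ is $R$-equivalent to it over its own residue field. This implies~(b). Suppose that~(b) holds. The universal $r$-plane defines a degree preserving homomorphism $\CH_0(F_\LL)\to\CH_r(X_\LL)$. So $\CH_r(X_\LL)_1$ is non-empty, and all $r$-planes over $\LL$ are rationally equivalent. Now~(a) follows from Theorem~\ref{theorem:main}.

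Suppose that~(c) holds over an extension $\KK'/\KK$ of odd degree. Then $X$ carries an $r$-cycle of odd degree. It also carries a linear section of degree~$4$, and hence an $r$-cycle of degree~$1$. For every $\LL$, some residue field $\LL'$ of $\LL\otimes_\KK\KK'$ has odd degree over~$\LL$. By Corollary~\ref{corollary:group}(ii), the non-empty set $F(\LL)/R$ embeds into $F(\LL')/R$, which is a single class. Thus~(a) holds over~$\KK$.
\end{proof}

\begin{thebibliography}{CTSSD}

\bibitem[Am]{Amer}
M.~Amer, \emph{Quadratische Formen \"uber Funktionenk\"orpern}, Dissertation, Mainz, 1976.

\bibitem[BW]{BW}
O.~Benoist, O.~Wittenberg, \emph{Intermediate Jacobians and rationality over arbitrary fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 1029--1084.

\bibitem[Br]{Brumer}
A.~Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 679--681.

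\bibitem[CM]{CM}
V.~Chernousov, A.~Merkurjev, \emph{$R$-equivalence in spinor groups}, J. Amer. Math. Soc. \textbf{14} (2001), 509--534.

\bibitem[CT]{CT}
J.-L.~Colliot-Th\'el\`ene, \emph{Retour sur l'arithm\'etique des intersections de deux quadriques}, with an appendix by A.~Kuznetsov, arXiv:2208.04121.

\bibitem[CTC]{CTC}
J.-L.~Colliot-Th\'el\`ene, D.~Coray, \emph{L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en coniques}, Compositio Math. \textbf{39} (1979), 301--332.

\bibitem[CTSSD]{CTSSD}
J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, P.~Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces.~I}, J. Reine Angew. Math. \textbf{373} (1987), 37--107.

\bibitem[CTS87]{CTS87}
J.-L.~Colliot-Th\'el\`ene, A.~Skorobogatov, \emph{$R$-equivalence on conic bundles of degree~$4$}, Duke Math. J. \textbf{54} (1987), 671--677.

\bibitem[CTS93]{CTS93}
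J.-L.~Colliot-Th\'el\`ene, A.~Skorobogatov, \emph{Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques}, $K$-Theory \textbf{7} (1993), 477--500.

\bibitem[EKM]{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

\bibitem[Fu]{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[JS]{JS}
L.~Ji, F.~Suzuki, \emph{Arithmetic and birational properties of linear spaces on intersections of two quadrics}, arXiv:2402.18857.

\bibitem[KS]{KS}
B.~Kahn, R.~Sujatha, \emph{Birational geometry and localisation of categories}, with appendices by J.-L.~Colliot-Th\'el\`ene and O.~Gabber, Doc. Math., Extra Vol. Merkurjev (2015), 277--334; arXiv:0805.3753.

\bibitem[Ko]{Kollar}
J.~Koll\'ar, \emph{Quadratic solutions of quadratic forms}, arXiv:1607.01276.

\bibitem[Kr]{Krashen}
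D.~Krashen, \emph{Zero cycles on homogeneous varieties}, Adv. Math. \textbf{223} (2010), 2022--2048.

\bibitem[Le1]{Leep}
D.~Leep, \emph{The Amer--Brumer theorem over arbitrary fields}, preprint.

\bibitem[Le2]{Leep-u}
D.~Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. Reine Angew. Math. \textbf{679} (2013), 65--73.

\bibitem[Re]{Reid}
M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[ST]{ST}
C.~Shramov, A.~Trepalin, \emph{Birational geometry of del Pezzo surfaces of degree~$4$}, arXiv preprint, 2025.

\bibitem[TZ]{TZ}
Yu.~Tschinkel, Zh.~Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.

\bibitem[Wa]{Wang}
X.~Wang, \emph{Maximal linear spaces contained in the base loci of pencils of quadrics}, Algebr. Geom. \textbf{5} (2018), 359--397.

\end{thebibliography}

\end{document}
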